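\documentclass[11pt]{amsart}
\usepackage[top=2.5cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{define}[equation]{Definition}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\hh{\mathfrak{h}}
\def\hb{\overline{\mathfrak{h}}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\mm{\mathbf{m}}
\def\ccc{\mathbf{c}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title[Multiplicity, equisingularity and lattice cohomology]
{Multiplicity, equisingularity and the lattice cohomology\\ of non-planar curve singularities}
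\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubasch, N\'emethi and Schefler proved that the lattice cohomology module $\bH^0$ of a plane curve singularity determines its multiplicity, and that this fails in higher codimension. We prove three theorems for reduced curve germs of arbitrary embedding dimension.

(a) In a flat family with a fixed number of branches, the lattice cohomology is constant exactly when the semigroup of values is. Such a family is equimultiple and Whitney equisingular.
(b) If two germs with the same $\bH^0$ have multiplicities $m<m'$, then $m'\leq 2m-4$ for Gorenstein germs, $m'\leq 3m/2-1$ for Gorenstein branches, and $m'<m(m+3)/2$ for arbitrary branches. The first two bounds are attained, the third is asymptotically sharp, and for general germs there is no bound.
(c) The suspension of every finite tower of finite complexes occurs among the sublevel sets of the weight function of some curve. We also disprove the conjecture that $\bH^0$ determines the graded root.
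\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For plane curve germs one number controls equisingularity. If the Milnor number is constant in a family, then so is the embedded topological type \cite{LR}, and with it the semigroup of values and the multiplicity. In higher codimension the embedded topology records only the number of branches. The Milnor number of Buchweitz and Greuel still detects topological triviality, but the multiplicity can jump while it stays constant \cite{BG}. An invariant meant to replace the embedded topological type should therefore be tested on two questions. Does its constancy force equisingularity? How much does it know about the multiplicity of a single germ?

\subsection{}
The lattice cohomology $\bH^*(C,o)$ of a reduced curve germ is such a candidate. It was constructed by \'Agoston and N\'emethi \cite{AN}, following the theory for surface singularities \cite{N08}. It is the cohomology of a tower of finite cubical complexes $\cdots\subset S_n\subset S_{n+1}\subset\cdots$, the sublevel sets of a weight function $w$, and its Euler characteristic is the delta invariant. For plane curves it is closely tied to the Heegaard Floer homology of the link \cite{GN,NFilt}.

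Kubasch, N\'emethi and Schefler \cite{KNS2} showed that $S_n$ is contractible for $n>0$ and that $\bH^0$ detects the Gorenstein property. They also proved the \emph{Multiplicity Formula}: a plane curve of multiplicity $m\geq 3$ satisfies
\begin{equation}\label{eq:MF}
m=2-M,\qquad\text{where}\quad M=\max\{\,n<0\ |\ \ker(U:\bH^0_{2n}\to\bH^0_{2n-2})\neq0\,\}.
\end{equation}
For plane branches $\bH^0$ even determines the topological type \cite{KS}. On the other hand, \cite{KNS1} contains two Gorenstein branches with the same lattice cohomology and different multiplicities, and \cite[\S5]{KNS2} leaves open how far the formula reaches beyond the plane. As for families, a flat deformation induces a morphism on $\bH^0$ \cite{AN}, and N\'emethi and Schefler \cite{NS} give sufficient conditions for a deformation to preserve the lattice homology.

\subsection{}
We answer both questions in arbitrary embedding dimension. In families, the lattice cohomology does for all curves what the Milnor number does for plane curves.

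\begin{theorem}[see Theorem \ref{th:equi}]\label{th:A}
Let $\{(C_t,o)\}_t$ be a flat family of reduced curve germs with a constant number of branches. Then $\bH^*(C_t,o)$ is independent of $t$ if and only if the semigroup of values is. In that case the family is equimultiple and Whitney equisingular.
\end{theorem}

Only abstract isomorphisms of the bigraded modules are assumed here. For two germs which are not joined by a family, the answer depends on the class of curves.

\begin{theorem}[see subsections \ref{ss:compare} and \ref{ss:sharp}]\label{th:B}
Let $(C,o)$ and $(C',o)$ be reduced curve germs with multiplicities $m<m'$ and with isomorphic graded $\bZ[U]$-modules $\bH^0$.

\noindent (a) If $C'$ is Gorenstein, then $m'\leq 2m-4$. Equality occurs whenever $8$ divides $m$.

\noindent (b) If $C'$ is Gorenstein and irreducible, then $m'\leq 3m/2-1$. Equality occurs for all even $m\geq10$.

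\noindent (c) If $C'$ is irreducible, then $m'<m(m+3)/2$. The value $m'=m^2/2$ occurs for all even $m\geq 4$.

\noindent (d) In general there is no bound: for $m=5$ every $m'>5$ occurs.

\noindent In all these examples the two germs have isomorphic graded roots.
\end{theorem}

Each bound comes from an estimate for a single germ (Theorem \ref{th:upper}). For instance, the Gorenstein replacement of (\ref{eq:MF}) is
$$2-M\leq m\leq -2M\qquad (m\geq4),$$
and every pair $(m,M)$ in this range occurs. The examples in \textit{(b)} and \textit{(c)} are branches, so they share the whole of $\bH^*$. Those in \textit{(a)} and \textit{(d)} can differ in $\bH^1$, and we do not know whether the higher cohomology improves these two statements.

The third theorem concerns the tower itself. Its first part is used in Theorem \ref{th:B}. Its second part shows that no stable homotopy type is excluded.

\begin{theorem}[see Theorems \ref{th:null} and \ref{th:real}]\label{th:C}\

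\noindent (a) If $(C,o)$ has multiplicity $m$, then every inclusion $S_n\hookrightarrow S_{n+\lfloor m/2\rfloor}$ is null-homotopic.

\noindent (b) For any non-empty finite simplicial complexes $K_1\subset\cdots\subset K_s$ there are a curve germ and integers $n_1<\cdots<n_s$ such that $S_{n_1}\subset\cdots\subset S_{n_s}$ is equivalent to the tower of suspensions $\Sigma K_1\subset\cdots\subset\Sigma K_s$.
\end{theorem}

As in \cite{KNS2}, the proofs rest on the local minima of $w$. We show that these points, with the values of the Hilbert function on them, determine the tower up to homotopy (Theorem \ref{th:red}).

\subsection{}
Section 2 fixes the notation and lists the known facts that we use. Section 3 proves the reduction to local minima, Theorem \ref{th:C}\textit{(a)}, and two lower bounds for the multiplicity. Section 4 treats families. Section 5 contains the upper bounds and the examples which show their sharpness. Section 6 proves the realization theorem and disproves a conjecture of \cite{KS} on graded roots.

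\section{The weight function of a reduced curve singularity}

The material of the first three subsections comes from \cite{AN} and \cite{KNS2}.

\subsection{The lattice cohomology}
Let $(C,o)$ be a reduced complex curve germ with $r$ branches, local ring $\cO$ and normalization $\overline{\cO}=\bigoplus_i\bC\{t_i\}$. We order $\bZ^r$ coordinatewise and write $\wedge$, $\vee$ for minimum and maximum. The basis vectors are $e_i$, and we put $e_I=\sum_{i\in I}e_i$, $\one=(1,\dots,1)$, $|\ell|=\sum_i\ell_i$ and $R(a,b)=\{x\in\bR^r\,|\,a\leq x\leq b\}$.

Let $\cS\subset\bZ^r_{\geq0}$ be the semigroup of values, $\ccc$ its conductor and $\delta=\dim\overline{\cO}/\cO$. The multiplicities of the branches form the vector $\mm=(m_1,\dots,m_r)$, and $m=|\mm|$ is the multiplicity of $C$. For $\ell\geq\zero$ set
$$\hh(\ell)=\dim\cO/(\cO\cap t^\ell\overline{\cO}),\qquad \hb(\ell)=|\ell|-\hh(\ell),\qquad w(\ell)=\hh(\ell)-\hb(\ell).$$
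The space $S_n$ is the union of the closed lattice cubes in $\bR^r_{\geq0}$ all of whose vertices have weight $w\leq n$. It is a finite complex. One puts $\bH^q_{2n}=H^q(S_n,\bZ)$, with $U$ acting by restriction, and reduced cohomology gives $\bH^*_{\rm red}$. The bigraded module $\bH^*$ determines $\delta$, which is its Euler characteristic. The \emph{graded root} is the tree which records the components of all the $S_n$ and their inclusions. It determines $\bH^0$.

\subsection{Ascending and descending steps}
A \emph{step} is a pair $(\ell,\ell+e_i)$ with $\ell\geq\zero$. Along a step exactly one of $\hh$, $\hb$ grows, and it grows by one. The step \emph{ascends} if $\hh$ grows, so that $w$ increases by one. Otherwise it \emph{descends}. An \emph{increasing path} is a sequence of consecutive steps.

\begin{itemize}
\item[(W1)] The step $(\ell,\ell+e_i)$ ascends if and only if some $s\in\cS$ has $s\geq\ell$ and $s_i=\ell_i$. A point lies in $\cS$ if and only if all steps starting there ascend. The semigroup is closed under $\wedge$.
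\item[(W2)] One has $\hh(a\wedge b)+\hh(a\vee b)\leq\hh(a)+\hh(b)$. The same inequality holds for $w$, and the opposite one for $\hb$.
\item[(W3)] The translate of an ascending step by $s\in\cS$ ascends. Hence $w(b)-w(a)\leq w(b+s)-w(a+s)$ whenever $\zero\leq a\leq b$ (see \cite[\S5.2]{KNS2}).
\item[(W4)] The smallest non-zero element of $\cS$ is $\mm$. So on an increasing path in $R(\zero,\mm)$ which starts at $\zero$, only the first step ascends.
\end{itemize}
By (W1), $\cS$ and $w$ determine each other.

\subsection{Local minima}
A lattice point is a \emph{generalized local minimum} if all steps ending there descend. It is a \emph{local minimum} if it also belongs to $\cS$, that is, if all its neighbours have larger weight. The following facts are proved in \cite[\S\S2--4]{KNS2}.

\begin{itemize}
\item[(L1)] The local minima lie in $R(\zero,\ccc)$. The number of those with weight $n$ is the rank of the kernel of $U:\bH^0_{2n}\to\bH^0_{2n-2}$. If $m\geq2$, then $\zero$ and $\mm$ are local minima, with weights $0$ and $2-m$.
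\item[(L2)] Let $p$ be a local minimum, and call $(p-\ell-e_i,\,p-\ell)$ the \emph{mirror} of the step $(\ell,\ell+e_i)$. On any increasing path from $\zero$ to $p$, exactly $-w(p)$ steps descend together with their mirrors. In particular $w(p)\leq0$.
\item[(L3)] The germ is Gorenstein if and only if $w(\ccc)=0$, and then $w(\ccc-\ell)=w(\ell)$ on $R(\zero,\ccc)$. In this case $p\mapsto\ccc-p$ permutes the local minima.
\item[(L4)] The module $\bH^0$ determines whether $m=1$, $m=2$ or $m\geq3$.
\end{itemize}

\subsection{A supply of examples}\label{ss:words}
Every local subalgebra of finite codimension in $\overline{\cO}$ is the ring of a reduced curve germ. In particular every numerical semigroup belongs to a branch. For a branch, the step $(\ell,\ell+1)$ ascends exactly when $\ell\in\cS$.

Let $\omega=\omega_0\cdots\omega_{k-1}$ be a word in the letters $+$ and $-$ which starts with $+$ and ends with $-$, and let $m\geq k$. Then
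$$\cS(m,\omega)=\{0\}\cup\{m+i\ |\ \omega_i=+\}\cup[m+k,\infty)$$
is a semigroup, since it contains all integers $\geq2m$. Its weight function has the value $2-m$ at $m$ and then follows $\omega$. If $\omega_{k-1-i}=-\omega_i$ for all $i$, then $2m+k-1$ is not a sum of two non-zero elements. In that case
$$\cS^{\rm sym}(m,\omega)=\cS(m,\omega)\setminus\{2m+k-1\}$$
is a symmetric semigroup, so it belongs to a Gorenstein branch.

\section{Local minima and the homotopy type of the tower}

\subsection{Reduction to the local minima}
Two towers of spaces are called \emph{equivalent} if they are joined by a zigzag of maps which commute with the inclusions and are homotopy equivalences at each level. For lattice points $\zero\leq a\leq b$ put
$$W(a,b)=\hh(b)-\hb(a)=w(a)+\hh(b)-\hh(a).$$

\begin{theorem}\label{th:red}
Let $\Delta_n$ be the simplicial complex of chains $p_0<\cdots<p_k$ of local minima with $W(p_0,p_k)\leq n$. Then the towers $\{S_n\}_n$ and $\{\Delta_n\}_n$ are equivalent.
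\end{theorem}

The proof uses two operators familiar from matroid theory, where the local minima correspond to the cyclic flats (cf. \cite{BdM}). By (W2), for every $\ell\geq\zero$ there is a largest $\ell^+\geq\ell$ with $\hh(\ell^+)=\hh(\ell)$, and a smallest $\ell^-$ with $\zero\leq\ell^-\leq\ell$ and $\hb(\ell^-)=\hb(\ell)$.

\begin{lemma}\label{lem:pm}
(a) The point $\ell^+$ is the smallest element of $\cS$ above $\ell$, and $\ell^-$ is the largest generalized local minimum below $\ell$. In particular both operators are monotone.

(b) If $g$ is a generalized local minimum and $s\in\cS$, then $g^+$ and $s^-$ are local minima.

(c) One has $w\leq W(a,b)$ at all lattice points of $R(a,b)$. If $R(a,b)$ is a cube, equality holds at some vertex.
\end{lemma}

\begin{proof}
\textit{(a)} By maximality all steps starting at $\ell^+$ ascend, so $\ell^+\in\cS$. If $s\in\cS$ and $s\geq\ell$, then
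$$\hh(s\vee\ell^+)-\hh(s)\leq\hh(\ell^+)-\hh(s\wedge\ell^+)=0.$$
All steps starting at $s$ ascend, so $s\vee\ell^+=s$. Dually, $\ell^-$ is a generalized local minimum. If $g\leq\ell$ is another one, then $\hb(g)-\hb(g\wedge\ell^-)\leq\hb(g\vee\ell^-)-\hb(\ell^-)=0$, so $g\leq\ell^-$.

\textit{(b)} By \textit{(a)} we have $g\leq(g^+)^-\leq g^+$. So both $\hh$ and $\hb$ agree at $(g^+)^-$ and $g^+$, and these points coincide. The argument for $s^-\leq(s^-)^+\leq s$ is the same.

\textit{(c)} The inequality holds because $\hh$ and $\hb$ are monotone. In a cube, take a maximal vertex $v$ with $\hb(v)=\hb(a)$. Whenever $v_i<b_i$ we get $\hh(v+e_i)=\hh(v)$, that is, $v+e_i\leq v^+$. Hence $b\leq v^+$, so $\hh(b)=\hh(v)$ and $w(v)=W(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
We use two facts about finite posets \cite[\S1]{Q}; compare the use of Quillen's theorem in \cite{NS}. A monotone map $f$ is a homotopy equivalence if all sets $\{x\,|\,f(x)\leq y\}$ are contractible. Two monotone maps with $f\leq f'$ are homotopic.

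Let $B_n$ be the set of rectangles $R(a,b)$ with $W(a,b)\leq n$, ordered by inclusion. By Lemma \ref{lem:pm}\textit{(c)} they all lie in $S_n$, and every cube of $S_n$ belongs to $B_n$. The cubes inside a given rectangle form a contractible complex. So the inclusion of the face poset of $S_n$ into $B_n$ is a homotopy equivalence.

The map $R(a,b)\mapsto R(a^-,b^+)$ is monotone, enlarges rectangles and preserves $W$. It retracts $B_n$ onto the set $B_n'$ of those $R(g,s)\in B_n$ for which $g$ is a generalized local minimum and $s\in\cS$. For such a rectangle $g^+\leq s$, and then $g^+\leq s^-$ by Lemma \ref{lem:pm}. The map $R(g,s)\mapsto R(g^+,s^-)$ is monotone and shrinks rectangles. It retracts $B_n'$ onto the set $B_n''$ of those $R(p,q)\in B_n$ for which $p$ and $q$ are local minima. Thus $B_n''\subset B_n$ is a homotopy equivalence.

Finally, send a simplex $p_0<\cdots<p_k$ of $\Delta_n$ to $R(p_0,p_k)\in B_n''$. The simplices sent into a given $R(p,q)$ are all the chains of local minima between $p$ and $q$, and they form a cone. So this map is a homotopy equivalence too. All three equivalences are compatible with increasing $n$.
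\end{proof}

\subsection{Contracting the sublevel sets}

\begin{theorem}\label{th:null}
If $S_n\neq\emptyset$, then $S_n\hookrightarrow S_{n+\lfloor m/2\rfloor}$ is null-homotopic. In particular $U^{\lfloor m/2\rfloor}\,\bH^*_{\rm red}=0$.
\end{theorem}

\begin{proof}
Let $z$ be a point where $w$ attains its minimum. For every lattice point $x\geq\zero$ and every $s\in\cS$ we claim that
\begin{equation}\label{eq:trunc}
w\big(x\wedge(z+s)\big)\leq w(x)\qquad\text{and}\qquad w\big(x\vee(z-s)\big)\leq w(x).
\end{equation}
For the first inequality write $x\vee(z+s)=y+s$ with $y\geq z$. Then (W2) and (W3) give
$$w(x)-w\big(x\wedge(z+s)\big)\geq w(y+s)-w(z+s)\geq w(y)-w(z)\geq0.$$
For the second, (W3) and (W2) give
$$w\big(x\vee(z-s)\big)-w(x)\leq w\big((x+s)\vee z\big)-w(x+s)\leq w(z)-w\big((x+s)\wedge z\big)\leq0.$$

Let $\gamma:[0,\infty)\to\bR^r$ be an increasing path with $\gamma(km)=k\mm$ for all $k\geq0$, which traverses one step in each unit of time. Put $F_t(x)=x\wedge(z+\gamma(t))$. For a lattice point $v\in S_n$ and $j\in\bZ_{\geq0}$, the points $F_j(v)$ and $F_{j+1}(v)$ are equal or adjacent. By (\ref{eq:trunc}), $w(F_j(v))\leq n$ when $m$ divides $j$. Hence $w(F_j(v))\leq n+\lfloor m/2\rfloor$ for all $j$.

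For a cube $\square\subset S_n$ and $t\in[j,j+1]$, the set $F_t(\square)$ lies in a cube whose vertices have the form $F_j(v)$ or $F_{j+1}(v)$, with $v$ a vertex of $\square$. This is checked one coordinate at a time. So $F_t(S_n)\subset S_{n+\lfloor m/2\rfloor}$. For large $t$ the map $F_t$ is the inclusion, while $F_0(S_n)\subset S_n\cap R(\zero,z)$.

On $S_n\cap R(\zero,z)$ apply the same argument to $x\mapsto x\vee(z-\gamma(t))$, using the second inequality. This map is the inclusion for large $t$, and it is constant for $t=0$.
\end{proof}

\begin{remark}
The inequalities (\ref{eq:trunc}) are a form of the translation submodularity of discrete convex analysis \cite{Mur}. The bound on the $U$-torsion is analogous to the bound of Juh\'asz, Miller and Zemke \cite{JMZ} for knot Floer homology in terms of the bridge index.
\end{remark}

\subsection{Lower bounds for the multiplicity}

\begin{define}
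Assume that $m\geq3$. List the distinct weights of the local minima in decreasing order. The list starts with $0$, and its second member is the number $M$ of (\ref{eq:MF}). Let $\lambda$ be the largest difference between two consecutive members. Let $\tau$ be the smallest $k\geq0$ such that every $S_n$ lies in one component of $S_{n+k}$.
\end{define}

All three numbers depend only on the graded module $\bH^0$. For $M$ and $\lambda$ this is (L1). The condition defining $\tau$ says that $U^k$ has rank at most one in each degree. Clearly $-M\leq\lambda$. Also $\tau\geq1$, because $\zero$ is isolated in $S_0$ and $\mm\in S_0$.

\begin{proposition}\label{prop:lower}
Every reduced curve germ with $m\geq3$ satisfies $-M\leq\lambda\leq m-2$ and $\tau\leq m/2$.
\end{proposition}

\begin{proof}
The bound on $\tau$ follows from Theorem \ref{th:null}. For $k\geq0$ let $p_k$ minimize $w$ on $R(\zero,k\mm)$. The steps leaving this rectangle ascend by (W1), so $p_k$ is a local minimum. The weights $w(p_k)$ decrease weakly from $0$ to $\min w$.

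Suppose that $w(p_{k+1})<w(p_k)$. Then $s=p_{k+1}\wedge k\mm$ lies in $\cS$ and differs from $p_{k+1}$. An increasing path from $s$ to $p_{k+1}$ has at most $m$ steps, and its first step ascends. So $w(p_{k+1})\geq w(s)-(m-2)\geq w(p_k)-(m-2)$.
\end{proof}

\section{First application. Equisingular families}

\subsection{Comparable weight functions}
Different weight functions often have the same lattice cohomology, as Section 5 will show. This cannot happen when one of them dominates the other.

\begin{lemma}\label{lem:rigid}
Let $w\leq w'$ be the weight functions of two germs with $r$ branches, with sublevel sets $S_n$ and $S'_n$. Suppose that $w\neq w'$, and put $n=\min\{w(\ell)\,|\,w(\ell)<w'(\ell)\}$. Then $S_k=S'_k$ for $k<n$, and $S_n$ is the disjoint union of $S'_n$ and a non-empty set of isolated points.
\end{lemma}

\begin{proof}
The two functions agree wherever $w<n$, which gives the first claim. Let $\ell$ be a vertex of $S_n$ outside $S'_n$; there is one by the choice of $n$. Then $w(\ell)=n$. Both weights of $\ell$ have the parity of $|\ell|$, so $w'(\ell)\geq n+2$. Thus every neighbour of $\ell$ has $w'\geq n+1$, and so it cannot have $w=n-1$. Hence all neighbours have $w=n+1$, and $\ell$ is isolated in $S_n$.
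\end{proof}

\subsection{The equisingularity criterion}
By a \emph{family} we mean a flat morphism $(X,o)\to(\bC,0)$ with a section, whose special fibre is a reduced curve. We write $(C_t,o)$ for the germ of the fibre at the section. An invariant is \emph{constant} if it takes the same value for all small $t$. We need two classical results.

\begin{itemize}
\item[(F1)] If $\delta$ and $r$ are constant, the family has a weak simultaneous resolution \cite{T}, \cite[Theorem 5.2.2]{BG}. That is, there are holomorphic maps $\varphi_i(u,t)$, $1\leq i\leq r$, with $\varphi_i(0,t)=o$, which for each small $t$ normalize the branches of $(C_t,o)$.
\item[(F2)] If moreover the multiplicity is constant, then $X$ satisfies the Whitney conditions along the section \cite[Th\'eor\`eme III.3]{BGG}.
\end{itemize}

\begin{theorem}\label{th:equi}
For a family of reduced curve germs the following conditions are equivalent:
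\begin{enumerate}
\item $r$ and the bigraded module $\bH^*$ are constant;
\item $r$, $\delta$ and the ranks of all the groups $\bH^0_{2n}$ are constant;
\item the semigroup of values is constant, for a suitable numbering of the branches.
\end{enumerate}
They imply that the family is equimultiple and Whitney equisingular.

If $r$ and $\delta$ are constant but these conditions fail, then for small $t\neq0$ the sequence $(\rank\bH^0_{2n}(C_0,o))_n$ is lexicographically larger than $(\rank\bH^0_{2n}(C_t,o))_n$.
\end{theorem}

\begin{proof}
The implication \textit{(3)} $\Rightarrow$ \textit{(1)} follows from (W1), and \textit{(1)} $\Rightarrow$ \textit{(2)} holds because $\bH^*$ determines $\delta$.

Assume now that $r$ and $\delta$ are constant. Embed the family in $\bC^N\times\bC$ with the section along $\{0\}\times\bC$, and number the branches by (F1). Let $\hh_t$ and $w_t$ belong to $(C_t,o)$. Then $\hh_t(\ell)$ is the rank of the linear map
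$$\{f\in\bC[x_1,\dots,x_N]\ |\ \deg f\leq|\ell|\}\longrightarrow\bigoplus_i\bC[u]/(u^{\ell_i}),\qquad f\longmapsto\big(f(\varphi_i(u,t))\big)_i.$$
Its matrix is holomorphic in $t$. So $\hh_t(\ell)$ is independent of $t$ for small $t\neq0$, and it is at least $\hh_0(\ell)$.

One disc serves for all $\ell$. Indeed, the classical inequality $|\ccc|\leq2\delta$ bounds all the conductors by $b=2\delta\cdot\one$. By (W1) we then have $\hh_t(\ell)=\hh_t(\ell\wedge b)+|\ell|-|\ell\wedge b|$, so only finitely many $\ell$ matter.

Thus $w_0\leq w_t$ for small $t\neq0$. If $w_0=w_t$, then \textit{(3)} holds. Otherwise Lemma \ref{lem:rigid} gives an $n$ such that the ranks of $\bH^0_{2k}$ agree for $k<n$, while $\rank\bH^0_{2n}(C_0,o)>\rank\bH^0_{2n}(C_t,o)$. This proves \textit{(2)} $\Rightarrow$ \textit{(3)} and the last assertion. Finally, the semigroup determines the multiplicity by (W4), and (F2) applies.
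\end{proof}

\begin{example}
The branches $u\mapsto(tu^2+u^3,u^4,u^5)$ form a family with $\delta=2$. The semigroup is $\langle2,5\rangle$ for $t\neq0$ and $\langle3,4,5\rangle$ for $t=0$. So the Milnor number is constant and the multiplicity jumps. The isolated point of Lemma \ref{lem:rigid} is $\ell=3$, at the level $n=-1$.
\end{example}

\section{Second application. The multiplicity in arbitrary codimension}

\subsection{Upper bounds for the multiplicity}
The next theorem complements Proposition \ref{prop:lower}.

\begin{theorem}\label{th:upper}
Let $(C,o)$ be a reduced curve germ of multiplicity $m\geq4$.

(a) If it is Gorenstein, then $m\leq-2M$.

(b) If it is Gorenstein and irreducible, then $m\leq\tau+1-M$.

(c) If it is irreducible, then $m\leq\tau+1+3\lambda+\lambda^2/2$.
\end{theorem}

Let $p\neq\zero$ be a local minimum, so that $p\geq\mm$. Put $u=\mm\wedge(p-\mm)$ and
$$a(p)=\hb(p)-\hb(p-\mm),\qquad b(p)=\hb(p)-\hb(p-u),\qquad d(p)=|\mm-u|=\sum_i\max\{2m_i-p_i,0\}.$$
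Thus $a(p)$ counts the descending steps on any increasing path from $p-\mm$ to $p$, and $b(p)$ counts those from $p-u$ to $p$. Clearly $a(p)-d(p)\leq b(p)\leq a(p)$.

\begin{lemma}\label{lem:count}
For any germ and any local minimum $p\neq\zero$,
$$-w(p)\geq a(p)-1\qquad\text{and}\qquad -w(p)\geq a(p)+b(p)-2\geq2a(p)-d(p)-2.$$
\end{lemma}

\begin{proof}
Since $\mm\leq p-u$, there is an increasing path from $\zero$ to $p$ through $\mm$ and $p-u$. We count its steps as in (L2).

Between $\zero$ and $\mm$ all steps but one descend, by (W4). Their mirrors form a path from $p-\mm$ to $p$, so $a(p)$ of the mirrors descend. This part contributes at least $a(p)-1$.

Between $p-u$ and $p$ there are $b(p)$ descending steps. The mirrors form a path from $\zero$ to $u\leq\mm$, so at most one of them ascends. This part contributes at least $b(p)-1$.
\end{proof}

\begin{lemma}\label{lem:eps}
Let the germ be Gorenstein, and let $p$ and $q=\ccc-p$ be local minima, both different from $\zero$ and $\mm$. Put $\varepsilon=a(p)+a(q)-m$. Then $\varepsilon\geq0$. If $d(p)\geq1$, then $\varepsilon\geq1$. If $d(p)\geq2$ and $d(q)\geq1$, then $\varepsilon\geq2$.
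\end{lemma}

\begin{proof}
By (L3), an increasing path from $p$ to $p+\mm$ has $a(q)$ ascending steps. An increasing path from $p-\mm$ to $p$ has $m-a(p)$ of them. Call a step \emph{switching} if it descends but its translate by $\mm$ ascends. By (W3), every increasing path from $p-\mm$ to $p$ has exactly $\varepsilon$ switching steps. In particular $\varepsilon\geq0$.

Suppose that $p_i<2m_i$. An element $s\in\cS$ with $s_i=p_i-m_i$ must be $\zero$ by (W4), and $\zero\not\geq p-\mm$. By (W1) the step from $p-\mm$ in direction $i$ descends. Its translate starts at $p$, so it ascends. Hence this step is switching, which proves the second claim.

Suppose that $q_j<2m_j$. In the same way the step from $q-\mm$ in direction $j$ descends. By (L3) the step $(p+\mm-e_j,\,p+\mm)$ then ascends. As $(p-e_j,p)$ descends, this last step is switching.

If $d(q)\geq1$, fix such a $j$. If also $d(p)\geq2$, we can choose $i$ as above with $e_i+e_j\leq\mm$: either there is a choice $i\neq j$, or else $m_j\geq d(p)\geq2$. Then one path from $p-\mm$ to $p$ has these two switching steps as its distinct first and last steps.
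\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $p$ be a local minimum with $w(p)=M$.

\textit{(a)} Put $g=-M$. The point $q=\ccc-p$ is also a non-zero local minimum of weight $-g$. If $p$ or $q$ equals $\mm$, then $g=m-2\geq m/2$. Otherwise Lemma \ref{lem:eps} applies, and we may assume that $d(p)\geq d(q)$. We combine the inequalities of Lemma \ref{lem:count} for $p$ and $q$, in three cases.

If $d(p)\leq1$, then $d(p)+d(q)\leq2\varepsilon$. So
$$2g\geq2(m+\varepsilon)-d(p)-d(q)-4\geq2m-4\geq m.$$

If $d(p)\geq2$ and $d(q)\geq1$, then $2g\geq a(p)+a(q)-2=m+\varepsilon-2\geq m$.

If $d(p)\geq2$ and $d(q)=0$, then
$$3g\geq2\big(a(p)-1\big)+\big(2a(q)-2\big)=2(m+\varepsilon)-4\geq2m-2\geq3m/2.$$

\textit{(b)} If $M=2-m$, use $\tau\geq1$. Otherwise $m<p<\ccc-m$. The points $m$ and $\ccc-m$ have weight $2-m$, so the interval between them lies in $S_{2-m+\tau}$. It contains $p+1$, whose weight is $M+1$. Hence $M+1\leq2-m+\tau$.

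\textit{(c)} Write $a=a(p)$ and $b=b(p)$. As $w(p)\geq-\lambda$, Lemma \ref{lem:count} gives $a\leq\lambda+1$ and $b\leq\lambda/2+1$. If $m\leq2a$, then $m\leq2\lambda+2$ and we are done. So let $m>2a$. We divide the non-zero local minima $p'$ into three groups.

First let $p'\geq p$. By (W3), each interval $[p+km,\,p+(k+1)m]$ with $k\geq0$ has at most $a$ descending steps, and its first step ascends. Hence $w(p+km)\geq w(p)$ for all $k$, and $w(p')\geq w(p)+1-a\geq-2\lambda$.

Next let $p-u<p'<p$. Each such $p'$ is the end of a descending step in $[p-u,p]$, and so is $p$. Hence this group has at most $\max\{b-1,0\}\leq\lambda/2$ members.

Finally let $m\leq p'\leq p-u$. We have $w(p-u)\leq2-m$. This is clear if $p\leq2m$, since then $p-u=m$. If $p>2m$, then $u=m$ and $b=a$, so $w(p-m)=w(p)+2a-m\leq2-m$ by Lemma \ref{lem:count}. Thus $[m,p-u]\subset S_{2-m+\tau}$. A local minimum in the interior of this interval has weight at most $\tau+1-m$. The same holds at the endpoints, as $\tau\geq1$.

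It follows that at most $\lambda/2$ local minima have weight strictly between $\tau+1-m$ and $-2\lambda$. Weights on both sides of this range occur, namely $2-m$ and $0$. By the definition of $\lambda$,
$$-2\lambda-(\tau+1-m)\leq(\lambda/2+1)\lambda,$$
which is the claim.
\end{proof}

\begin{example}
Let $m\geq4$ and $1\leq j\leq m/2-1$. Take the word $\omega=({+})^j\,{-}\,{+}\,({-})^j$, where exponents denote repetition. Then $\cS^{\rm sym}(m,\omega)$ has $M=j+1-m$. So every pair with $m\geq4$ and $2-M\leq m\leq-2M$ is realized by a Gorenstein branch.
\end{example}

\subsection{Germs with the same $\bH^0$}\label{ss:compare}
We prove the inequalities of Theorem \ref{th:B}. By (L4) we have $m\geq3$, so $m'\geq4$. The two germs share $M$, $\lambda$ and $\tau$. Proposition \ref{prop:lower}, applied to $C$, gives $-M\leq\lambda\leq m-2$ and $\tau\leq m/2$. In the three cases Theorem \ref{th:upper}, applied to $C'$, then gives
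$$m'\leq2(m-2),\qquad m'\leq\frac m2+1+(m-2),\qquad m'\leq\frac m2+1+3(m-2)+\frac{(m-2)^2}{2}=\frac{m(m+3)}2-3.$$

\subsection{Sharpness}\label{ss:sharp}
The next four examples complete the proof of Theorem \ref{th:B}. To describe a graded root we list its leaves, which are the local minima, and the levels at which they merge. In all cases the leaves of weight $0$ join the rest at level $1$. There are two of them in the Gorenstein examples and one in the others.

\begin{example}[\textbf{Gorenstein germs with $m'=2m-4$}]
Let $8$ divide $m$, and put $k=m-2$. In $\overline{\cO}=\bC\{t\}^2$ let $V$ be spanned by $(1,0)$, $(0,1)$ and the pairs $(t^j,t^j)$ with $1\leq j\leq k-2$. Let $N\subset t^{2k}\overline{\cO}$ consist of the pairs whose two coefficients of $t^{3k-1}$ agree. A product of two elements of $t^kV$ lies in $N$, and $t^{3k}\overline{\cO}\subset N$. So $\cO'=\bC\oplus t^kV\oplus N$ is the ring of a germ $C'$.

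Its multiplicity vector is $\mm'=(k,k)$ and its conductor is $3\mm'$. Since $\hh(3\mm')=1+k+(2k-1)=3k$, it is Gorenstein by (L3). So its local minima other than $\zero$ and $3\mm'$ lie in $R(\mm',2\mm')$. For $0\leq x,y\leq k$ we have
$$\hh(k+x,k+y)=1+\min\{x,1\}+\min\{y,1\}+\#\{\,1\leq j\leq k-2\ |\ j<\max\{x,y\}\,\}.$$
This gives the following list of these local minima.
$$\begin{array}{c|cccc}
(x,y)&(0,0)&(j,j),\ 2\leq j\leq k-2&(k,k)&(k,0),\ (0,k)\\ \hline
\hh&1&j+2&k+1&k\\
w&2-2k&4-2k&2-2k&-k
\end{array}$$
Now use Theorem \ref{th:red}. Every edge has $W\geq5-2k$, with equality for consecutive points of the diagonal. The last two points are joined to $(k,k)$ by edges with $W=1-k$. So two leaves of weight $2-2k$ and $k-3$ leaves of weight $4-2k$ merge all at once at level $5-2k$. Two leaves of weight $-k$ join them at level $1-k$.

For the second germ put $s=5m/2-4$. Let $\cS$ consist of
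\begin{itemize}
\item the numbers $0$, $m$, $s+1$ and $s+m+1$;
\item the even numbers in $[2m-4,4m-4]$ other than $s-2$ and $s+m-2$;
\item the integers greater than $4m-4$ other than $5m-9$ and $6m-9$.
\end{itemize}
From the list, $\cS+m\subset\cS$, and $x\in\cS$ if and only if $6m-9-x\notin\cS$. These two facts show that neither $6m-9$ nor $5m-9$ is a sum of two elements. Consider a sum of two elements which are both at least $2m-4$. If it is even, it exceeds the largest even gap $s+m-2$. If it is odd, it is at least $2m+s-3>4m-5$. In both cases it lies in $\cS$. So $\cS$ is a symmetric semigroup of multiplicity $m$.

Its local minima $m$ and $5m-8$ have weight $-k$, and $s$ and $s+m$ have weight $2-2k$. The remaining negative ones are the even elements of $\cS\cap[2m-4,4m-4]$ other than $s$, $s+2$, $s+m$, $s+m+2$. There are $m-5=k-3$ of them, of weight $4-2k$. All local maxima between $2m-4$ and $4m-4$ have weight $5-2k$, and those at $m+1$ and $5m-9$ have weight $1-k$. This is the root of $C'$, whose multiplicity is $2k=2m-4$. For $m=8$ the semigroup is $\langle8,12,17,18\rangle$.
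\end{example}

\begin{example}[\textbf{Gorenstein branches with $m'=3m/2-1$}]
Let $m=2j$ with $j\geq5$. Take the symmetric semigroups
\begin{align*}
\cS&=\{0,2j\}\cup[3j+1,4j]\cup[5j+1,6j]\cup[6j+2,8j]\cup[8j+2,\infty),\\
\cS'&=\cS^{\rm sym}\big(3j-1,\ ({+})^j\,{-}\,{+}\,{-}\,{+}\,({-})^j\big).
\end{align*}
The second is defined because $2j+4\leq3j-1$. Each has two leaves of weight $2-2j$ and two of weight $3-3j$, and these four merge all at once at level $3-2j$. Here $\tau=j=m/2$, so Theorem \ref{th:null} is sharp as well.
\end{example}

\begin{example}[\textbf{Branches with $m'=m^2/2$}]
Let $m\geq4$ be even, $k=m/2+1$ and $m'=k(m-2)+2=m^2/2$. Let $\omega$ consist of $k-1$ copies of the word $({+})^{m-1}{-}$. Its length is $m'$. Take
$$\cS=\{0,m,2m,\dots,km\}\cup[km,\infty),\qquad\cS'=\cS(m',\omega).$$
Each has one leaf of weight $-i(m-2)$ for every $0\leq i\leq k$. Every leaf but the lowest joins all the lower ones one level above itself. So the roots agree.
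\end{example}

\begin{example}[\textbf{No bound in general}]
The one-point union $C_1\vee\cdots\vee C_r$ of branches lying in independent linear subspaces has semigroup $\{\zero\}\cup\prod_i(\cS_i\setminus\{0\})$. For $\ell\geq\one$ its weight is $\sum_iw_i(\ell_i)-2(r-1)$, see \cite[\S2.3]{KNS2}. For $k\geq1$ let $P_k$ and $Q_k$ be branches with the semigroups
$$\{0,3,\dots,3k\}\cup[3k,\infty)\qquad\text{and}\qquad\{0\}\cup[k+2,2k+2]\cup[2k+4,\infty),$$
and let $L$ be a smooth branch. Put $C=P_{2k}\vee L\vee L$ and $C'=P_k\vee Q_k$. Their multiplicities are $5$ and $k+5$.

The non-zero local minima of $C$ are $(3i,1,1)$ for $1\leq i\leq2k$, of weight $-i-2$. Those of $C'$ are $(3i,2k+4)$ and $(3i,k+2)$ for $1\leq i\leq k$, of weights $-i-2$ and $-i-k-2$. So in both cases each of the weights $-3,\dots,-2k-2$ occurs exactly once. Every leaf but the lowest is joined to a lower leaf one level above itself: increase the first coordinate by $3$, or pass from $(3k,2k+4)$ to $(3k,k+2)$. Hence the two roots agree.
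\end{example}

\section{Third application. Which towers occur}

\subsection{Realization of suspensions}

\begin{theorem}\label{th:real}
Let $K_1\subset\cdots\subset K_s$ be non-empty finite simplicial complexes. There are a curve germ with smooth branches and integers $n_1<\cdots<n_s<0$ such that the towers $\{S_{n_i}\}_i$ and $\{\Sigma K_i\}_i$ are equivalent. In particular, every finitely generated abelian group occurs as some $\bH^3_{2n}(C,o)$.
\end{theorem}

The construction is a weighted version of the fact that every finite lattice is the lattice of cyclic flats of a matroid, due to Sims and to Bonin and de Mier, see \cite{BdM}.

\begin{proof}
Let $K=K_{s+1}$ be $K_s$ with one extra isolated vertex. Let $A$ be its vertex set, which is not a face. Fix an integer $T$ larger than the number of faces of $K$. For a non-empty face $\sigma$ put $\alpha_\sigma=T^{s+1-i}$, where $i$ is the first index with $\sigma\in K_i$. Let $E=\bigoplus_\sigma\bC^{\alpha_\sigma}$ and $D=\dim E$. For $B\subset A$ set
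$$E(B)=\bigoplus_{\sigma\not\supset B}\bC^{\alpha_\sigma}=\sum_{v\in B}E(\{v\}).$$
We count $\emptyset$ as a face. If $B$ is not a face, then $E(B)=E$. If $B$ is a face, then $E(\{v\})\subset E(B)$ only for $v\in B$.

Attach to each $v\in A$ a group of $2D+2$ vectors of $E(\{v\})$, choosing all their free coordinates algebraically independent over $\mathbb{Q}$. Call these vectors $x_1,\dots,x_r$. By the independence, if a vector attached to $v$ lies in the span of some other $x_j$, then that span contains $E(\{v\})$. In particular any $D+1$ vectors attached to $v$ span $E(\{v\})$. Define the germ by
$$\cO=\bC\ \oplus\ \big\{(\xi(x_j)t_j)_j\ \big|\ \xi\in E^*\big\}\ \oplus\ \bigoplus_jt_j^2\,\bC\{t_j\}.$$
It has $\mm=\one$ and $\ccc\leq2\cdot\one$, and $\hh(\one+e_I)=1+\dim\langle x_j\,|\,j\in I\rangle$.

By (L1) and (W4) every non-zero local minimum has the form $\one+e_I$. Such a point is a local minimum exactly when two conditions hold: each $x_j$ with $j\in I$ lies in the span of the other vectors indexed by $I$, and no $x_j$ with $j\notin I$ lies in their span. By the previous paragraph, this means that $I$ is the union of the groups attached to a set $B$, where $B$ is a face of $K$ or $B=A$. Denote this local minimum by $p_B$. For $B\subset B'$ we get
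$$W(p_B,p_{B'})=2-r+\dim E(B')+\dim E(B)-(2D+2)\,\#B.$$

Put $n_i=2-r+D-T^{s+1-i}$. Then $2-r\leq n_i<0$, so $\zero$ is not a vertex of $\Delta_{n_i}$. If $B\neq\emptyset$, then $W(p_B,p_{B'})\leq-r<n_i$. If $B=\emptyset$, then
$$W(p_\emptyset,p_{B'})\leq n_i\ \Longleftrightarrow\ \sum_{\sigma\supset B'}\alpha_\sigma\geq T^{s+1-i}\ \Longleftrightarrow\ B'\in K_i.$$
For the last equivalence, note that if $B'\notin K_i$, the sum has fewer than $T$ terms, each at most $T^{s-i}$.

Thus $\Delta_{n_i}$ is the union of two cones. One has apex $p_A$, and its base is the barycentric subdivision of $K$. The other has apex $p_\emptyset$, and its base is the barycentric subdivision of $K_i$. The first cone deformation retracts onto its subcone over $K_i$. So the natural inclusions $\Sigma K_i\subset\Delta_{n_i}$ are compatible homotopy equivalences, and Theorem \ref{th:red} finishes the proof.
\end{proof}

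\subsection{The graded root and the module $\bH^0$}
Kubasch and Schefler conjectured that the graded root of a curve singularity is determined by $\bH^0$ \cite[\S3.3]{KS}. They also exhibited two abstract roots with the same module. Both can be built into the roots of branches by the construction of subsection \ref{ss:words}.

\begin{proposition}
The branches with semigroups $\{0,8,10,12,13\}\cup[16,\infty)$ and $\{0,8,10,11,14\}\cup[16,\infty)$ have isomorphic lattice cohomology and non-isomorphic graded roots.
\end{proposition}

\begin{proof}
The non-zero local minima are $8,10,12,16$ for the first branch and $8,10,14,16$ for the second. All have weight $-6$. In both cases $S_{-5}$ has two components and $S_{-4}$ is connected. The two components contain three and one of the minima in the first case, and two each in the second. So the roots differ.

In both cases $\bH^{>0}=0$, and $\bH^0$ is the direct sum of an infinite tower starting at level $-6$, one summand supported at the levels $-6$ and $-5$, two summands $\bZ$ at level $-6$, and one summand $\bZ$ at level $0$.
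\end{proof}

\end{document}
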